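\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dist}{\operatorname{dist}}

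\begin{document}

\title{Joint ergodicity along polynomials and stationary random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Berend--Bergelson conditions characterize joint ergodicity of $\Z^d$-actions along all iterates of the form $[p(n)]+c(n,\omega)$, where $p$ is a real multivariable polynomial and $c$ is a cocycle over an ergodic system. No moment, independence or mixing assumption is placed on $c$. The conditions remain sufficient when $c$ is any deterministic sequence with bounded increments. These results contain the joint ergodicity conjecture for polynomials, recently proved by Koutsogiannis, Kuca and Sun, and apply to a class of iterates for which multiple ergodic averages can diverge. The proof uses neither seminorm estimates nor nilsystems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The joint ergodicity phenomenon}
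Throughout, $(X,\cB,\mu,(T_g)_{g\in\Z^d})$ is a $\Z^d$-system on a standard probability space. A basic problem is to decide, for given $a_1,\dots,a_k\colon\Z^L\to\Z^d$, when the averages
\begin{equation}\label{average}
\frac1{|I_N|}\sum_{n\in I_N}T_{a_1(n)}f_1\cdots T_{a_k(n)}f_k
\end{equation}
tend to $\prod_j\int f_j\,d\mu$. We allow the iterates to depend measurably on a point $\omega$ of a probability space $(\Omega,\nu)$.

\begin{definition}\label{def:je}
The tuple $(T_{a_1},\dots,T_{a_k})$ is \emph{jointly ergodic} for $\mu$ if \eqref{average} converges to $\prod_j\int f_j\,d\mu$ in $L^2(\nu\times\mu)$ for all $f_1,\dots,f_k\in L^\infty(\mu)$ and every F\o lner sequence $(I_N)$ in $\Z^L$. For $k=1$ we call $T_{a_1}$ \emph{ergodic}.
\end{definition}

When $\Omega$ is a point, this is the usual notion. Berend and Bergelson \cite{BB} proved that linear iterates are jointly ergodic exactly when the following two conditions hold:
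\begin{itemize}
\item[$(i)$] $T_{a_i-a_j}$ is ergodic for $\mu$ for all $1\le i<j\le k$;
\item[$(ii)$] $T_{a_1}\times\dots\times T_{a_k}$ is ergodic for $\mu^{\otimes k}$.
\end{itemize}
Bergelson, Leibman and Son \cite{BLS} extended this to generalized linear functions. Donoso, Koutsogiannis and Sun proposed the polynomial version.

\begin{conjecture}[{\cite[Conjecture 1.5]{DKS}}]\label{conj}
For polynomials $a_1,\dots,a_k\colon\Z^L\to\Z^d$, joint ergodicity is equivalent to $(i)$ and $(ii)$.
\end{conjecture}

Special cases were proved in \cite{DKS}, by Donoso, Ferr\'e Moragues, Koutsogiannis and Sun \cite{DFKS}, and by Frantzikinakis and Kuca \cite{FK1,FK2}. The full conjecture was recently proved by Koutsogiannis, Kuca and Sun \cite{KKS}. Hardy sequences are treated in \cite{DKKST}, and \cite{Kuca} surveys the subject. The proofs for polynomials first bound \eqref{average} by a Host--Kra seminorm, using PET induction, concatenation and seminorm smoothing. They then invoke equidistribution on nilmanifolds or the criteria of \cite{Fr,FK1}.

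\subsection{Iterates without algebraic structure}
Polynomial averages always converge \cite{HK,W}. Moreover, as Andreevski and Hern\'andez \cite{AH} have now shown, one-variable polynomial multicorrelation sequences are always a uniform limit of nilsequences plus a nullsequence. It is natural to ask whether the criterion $(i)$--$(ii)$ depends on this rigid structure.

We show that it survives the addition of an arbitrary random walk with stationary increments. Single averages along such walks were studied in \cite{LL,LLPVW}. For multiple averages the convergence theorem fails (Theorem~\ref{thm:div}), and hence so does the decomposition into a nilsequence and a nullsequence.

For integer polynomials without perturbation, our results are those of \cite{KKS} and only the proof is new. To our knowledge, the results for general cocycles and general sequences with bounded increments are new even when the polynomial part vanishes. We do not identify characteristic factors for these iterates, and we obtain a splitting result only for weakly mixing systems.

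\section{Main results}

\subsection{Convergence to the expected limit}
Let $(\Omega,\nu,(\theta_n)_{n\in\Z^L})$ be an ergodic system. A \emph{cocycle} is a measurable map $c\colon\Z^L\times\Omega\to\Z^d$ with
\[
c(n+h,\omega)=c(n,\omega)+c(h,\theta_n\omega).
\]
For $L=1$, cocycles are the Birkhoff sums of measurable functions $\Omega\to\Z^d$.

\begin{theorem}\label{thm:main}
Let $p_1,\dots,p_k\colon\Z^L\to\R^d$ be polynomials, let $c_1,\dots,c_k$ be cocycles over an ergodic system, and put
\[
a_j(n,\omega)=[p_j(n)]+c_j(n,\omega).
\]
For every $\Z^d$-system, $(T_{a_1},\dots,T_{a_k})$ is jointly ergodic if and only if $(i)$ and $(ii)$ hold.
\end{theorem}

Taking $c_j=0$ and integer valued $p_j$ gives Conjecture~\ref{conj}. For $L=1$ the conclusion also holds along almost every path.

\begin{corollary}\label{cor:as}
In Theorem~\ref{thm:main}, let $L=1$ and assume $(i)$ and $(ii)$. Then for almost every $\omega$ and all $f_1,\dots,f_k\in L^\infty(\mu)$,
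\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{j=1}^kT_{a_j(n,\omega)}f_j=\prod_{j=1}^k\int f_j\,d\mu\quad\text{in }L^2(\mu).
\]
\end{corollary}

Sufficiency does not require stationarity. We say that $c\colon\Z^L\to\Z^d$ has \emph{bounded increments} if $\sup_n|c(n+h)-c(n)|<\infty$ for every $h$.

\begin{theorem}\label{thm:det}
Let $a_j=[p_j]+c_j$, where the $p_j\colon\Z^L\to\R^d$ are polynomials and the $c_j\colon\Z^L\to\Z^d$ are arbitrary sequences with bounded increments. If $(i)$ and $(ii)$ hold, then $(T_{a_1},\dots,T_{a_k})$ is jointly ergodic.
\end{theorem}

\begin{example}
Let $R_1,\dots,R_k,T$ commute, with $T$ weakly mixing and no assumption on the $R_j$. Let $r_n$ be the Birkhoff sums of a positive integrable function $\phi\colon\Omega\to\Z$, for instance successive return times to a set. Then $(R_j^{n^2}T^{jr_n})_{1\le j\le k}$ is jointly ergodic.

Indeed, by the spectral theorem and Weyl's theorem, the averages of $e(sn^2+tr_n)$ tend to $0$ in $L^2(\nu)$ unless $e(qt\phi)$ is a coboundary for some integer $q\ge1$. In that case $e(qt)$ is an eigenvalue of the Kakutani tower of height $\phi$. So only countably many $t\in\T$ are exceptional, and this gives $(i)$. By weak mixing and Lemma~\ref{lem:wm} below, $(ii)$ reduces to the ergodicity of each $R_j^{n^2}T^{jr_n}$, which follows in the same way.
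\end{example}

\begin{example}
Some restriction on the perturbation is necessary. Ledrappier's mixing $\Z^2$-system \cite{Led} has a mean zero function $f$ with $T_{2^me_1}f\cdot T_{2^me_2}f=f$ for all $m\ge0$. The sequences $a_j(n)=2^{|n|}e_j$, $j=1,2$, satisfy $(i)$ and $(ii)$ by mixing, and they are not jointly ergodic.

Also, the converse of Theorem~\ref{thm:det} is false. If $T$ is mixing, one van der Corput step shows that $(T^n,T^{n+[\sqrt{|n|}]})$ is jointly ergodic, while the difference is constant on arbitrarily long intervals. Compare the counterexample for Hardy sequences in \cite{DKKST}.
\end{example}

\subsection{Splitting and divergence}
Problem 2 of \cite{DFKS} asks for conditions under which multicorrelation sequences with integer part iterates split. Our method gives one such condition, and it is stable under perturbation. A bounded sequence is a \emph{nullsequence} if the averages of its modulus vanish along every F\o lner sequence.

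\begin{corollary}\label{cor:split}
Let the $a_j$ be as in Theorem~\ref{thm:det} and let $a_0=0$. Suppose that the $\Z^d$-action is weakly mixing and that $T_{a_i-a_j}$ is ergodic for all $0\le i<j\le k$. Then for all $f_0,\dots,f_k\in L^\infty(\mu)$, the sequence $\int\prod_{j=0}^kT_{a_j(n)}f_j\,d\mu$ is the sum of the constant $\prod_{j=0}^k\int f_j\,d\mu$ and a nullsequence.
\end{corollary}

Single averages along a cocycle converge, by the ergodic theorem for the skew product. Double averages need not.

\begin{theorem}\label{thm:div}
There are a cocycle $c$ over the dyadic odometer with $|c(1,\omega)|\le1$, an ergodic affine map $T$ of $\T^2$, and characters $f_1,f_2$ such that
\[
\frac1N\sum_{n=1}^NT^{c(n,\omega)}f_1\cdot T^{2c(n,\omega)}f_2
\]
diverges in $L^2$ for a set of $\omega$ of positive measure.
\end{theorem}

\subsection{Strategy of the paper}
We take a maximal factor $\cY$ on which the iterates are jointly ergodic and which contains the Kronecker factor, and we show that it is the whole system. If it is not, it has a primitive extension $\cY'$ in the spirit of Furstenberg and Katznelson \cite{FuKa}: each direction is either compact or mixing over $\cY$. We construct this extension for cocycles in Section~\ref{s:prim}. There are then two cases.

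If no difference $a_i-a_j$ is compact, a relative PET induction modelled on \cite{Be,BL} shows that $\cY$ is characteristic for $\cY'$ (Section~\ref{s:pet}).

If some difference is compact, we do not look for a characteristic factor at all. That difference is also ergodic, and we use it as a \emph{diagonal} symmetry of the limit joining. A variant of Furstenberg's argument for the unique ergodicity of skew products \cite{Fu} then lifts independence from $\cY$ to $\cY'$ (Section~\ref{s:lift}). This step replaces concatenation, seminorm smoothing and degree lowering.

\subsection{Notation}
We write $e(t)=e^{2\pi it}$, $T_gf=f\circ T_g$ and $B_H=\{1,\dots,H\}^L$. The symbol $\E_{h\in B}$ denotes the average over a finite set $B$, and $[x]$ is the coordinatewise integer part. We often use that $[x+y]-[x]-[y]\in\{0,1\}^d$. Factors are identified with $\Z^d$-invariant sub-$\sigma$-algebras, and $\cZ_1$ is the Kronecker factor.

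\section{Background material}

\subsection{Means and local averages}
The following framework covers all our theorems. Let $\Omega_0$ be a measurable space, possibly a point, and let $c_1,\dots,c_k\colon\Z^L\times\Omega_0\to\Z^d$ be measurable. We suppress the second variable. A \emph{mean} is a positive normalized linear functional $\M$ on the bounded measurable functions on $\Z^L\times\Omega_0$ that is invariant under all translations $n\mapsto n+h$.

We call $\M$ \emph{admissible} if there are cocycles $\gamma_1,\dots,\gamma_k$ over an ergodic system $(\Omega,\nu,\theta)$ such that
\begin{equation}\label{law}
\M\,\varphi\big((c_j(n+h)-c_j(n))_{j\le k,\,h\in F}\big)=\int\varphi\big((\gamma_j(h,\omega))_{j\le k,\,h\in F}\big)\,d\nu(\omega)
\end{equation}
for every finite $F\subset\Z^L$ and every bounded function $\varphi$. In particular each increment $c_j(n+h)-c_j(n)$ is \emph{tight}: for every $\varepsilon>0$ it takes finitely many values outside a set of mean less than $\varepsilon$.

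Let $u$ be a bounded measurable sequence in $L^2(\mu)$. The function $h\mapsto\M\langle u(n+h),u(n)\rangle$ is positive definite. Hence the limit
\begin{equation}\label{loc}
\|u\|_\M^2:=\lim_{H\to\infty}\M\|\E_{h\in B_H}u(n+h)\|_2^2=\inf_H\M\|\E_{h\in B_H}u(n+h)\|_2^2
\end{equation}
exists, being the mass at $0$ of the associated measure. It defines a seminorm coming from a Hermitian form, and
\begin{equation}\label{locbounds}
|\M\langle u(n),f\rangle|\le\|u\|_\M\|f\|_2,\qquad\|u\|_\M\le\sup_n\|u(n)\|_2 .
\end{equation}
A sequence $b$ in $\Z^d$ is \emph{locally ergodic} if $\|T_{b(n)}f\|_\M=0$ for every $f$ of mean zero. Our main tool is the following.

\begin{theorem}\label{thm:local}
Let $\M$ be admissible, let $p_j\colon\Z^L\to\R^d$ be polynomials, and put $a_0=0$ and $a_j=[p_j]+c_j$. Assume that
\begin{itemize}
\item[(L1)] $a_i-a_j$ is locally ergodic for all $0\le i<j\le k$;
\item[(L2)] $\|\prod_{j=1}^kT_{a_j(n)}\chi_j\|_\M=0$ whenever $\chi_1,\dots,\chi_k$ are eigenfunctions, not all constant.
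\end{itemize}
Then for all $f_1,\dots,f_k\in L^\infty(\mu)$,
\begin{equation}\label{goal}
\Big\|\prod_{j=1}^kT_{a_j(n)}f_j-\prod_{j=1}^k\int f_j\,d\mu\Big\|_\M=0.
\end{equation}
\end{theorem}

Note that (L1) forces the $\Z^d$-action to be ergodic. The mean $\M$ and the data in \eqref{law} remain fixed until the end of Section~\ref{s:lift}.

\subsection{Ergodic sequences and weak mixing}

\begin{lemma}\label{lem:wm}
If $b$ is locally ergodic and $f\in L^\infty(\mu)$ is orthogonal to $\cZ_1$, then
\[
\lim_{H\to\infty}\E_{h,h'\in B_H}\M\,|\langle T_{b(n+h)}f,T_{b(n+h')}f\rangle|^2=0.
\]
\end{lemma}

\begin{proof}
Let $D\subset\Z^d$ be a cube and put $f_{g,g'}=T_gf\cdot T_{g'}\bar f$. For $v,v'\in\Z^d$,
\[
|\langle T_vf,T_{v'}f\rangle|^2\le\|\E_{g\in D}T_g(T_vf\cdot T_{v'}\bar f)\|_2^2=\E_{g,g'\in D}\langle T_vf_{g,g'},T_{v'}f_{g,g'}\rangle .
\]
So the upper limit in the statement is at most
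\[
\E_{g,g'\in D}\|T_{b(n)}f_{g,g'}\|_\M^2=\E_{g,g'\in D}\Big|\int f_{g,g'}\,d\mu\Big|^2 .
\]
Since $f$ has continuous spectrum, this tends to $0$ as $D$ grows, by Wiener's lemma.
\end{proof}

\subsection{Integer parts}
A \emph{polynomial phase} is a sequence $e(P(n))$ with $P$ a real polynomial. By Weyl's theorem, its averages have the same limit along all F\o lner sequences.

\begin{lemma}\label{lem:weyl}
Let $p\colon\Z^L\to\R^D$ be a polynomial, $\xi\in\R^D$ and $\varepsilon>0$. There is a finite linear combination $\psi$ of polynomial phases such that
\[
\limsup_{N\to\infty}\E_{n\in I_N}|e(\xi\cdot[p(n)])-\psi(n)|<\varepsilon
\]
for every F\o lner sequence $(I_N)$.
\end{lemma}

\begin{proof}
By taking products, it suffices to treat $D=1$ with $|\psi|\le1$. Write $e(\xi[p])=e(\xi p)\,e(-\xi\{p\})$. If $p$ is periodic modulo $1$, the last factor is a combination of linear phases. Otherwise $p$ is well distributed modulo $1$, and we use a Fej\'er mean of $t\mapsto e(-\xi\{t\})$.
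\end{proof}

\section{Primitive extensions}\label{s:prim}

Let $\Lambda\le\R^d$ be the group generated by the coefficients of $p_1,\dots,p_k$, and let
\[
\cL=\operatorname{Hom}(\Z^L,\Lambda)\oplus\Z^k .
\]
Both groups are free abelian of finite rank. An element $\ell=(A,m)\in\cL$ defines the $\R^d$-valued cocycle
\[
\ell(h,\omega)=Ah+\sum_jm_j\gamma_j(h,\omega).
\]

Fix a factor $\cY$. For a finite list $E=(\psi_1,\dots,\psi_r)$ of bounded functions, put
\[
\dist(f,E)=\inf\Big\{\Big\|f-\sum_iu_i\psi_i\Big\|_2:\ u_i\in L^\infty(\cY),\ |u_i|\le1\Big\}.
\]
This quantity does not increase when $E$ is enlarged, and $\dist(T_gf,T_gE)=\dist(f,E)$. If $E^*$ is the concatenation of lists $E_\psi$, $\psi\in E$, then
\begin{equation}\label{compose}
\dist(T_vT_{v'}f,E^*)\le\dist(T_{v'}f,E)+\sum_{\psi\in E}\dist(T_v\psi,E_\psi).
\end{equation}

\begin{definition}
Let $\cY'\supset\cY$ be a factor and let $\ell\in\cL$.

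A function $f\in L^\infty(\cY')$ is \emph{$\ell$-almost periodic} if for every $\varepsilon>0$ there is a finite list $E$ in $L^\infty(\cY')$ with
\[
\int\dist(T_{[\pm\ell(h,\omega)]}f,E)\,d\nu(\omega)<\varepsilon
\]
for all $h\in\Z^L$ and both signs. The extension $\cY'$ is \emph{$\ell$-compact} if every $f\in L^\infty(\cY')$ has this property.

The extension $\cY'$ is \emph{$\ell$-mixing} if for all $f,f'\in L^\infty(\cY')$ with $\E(f|\cY)=0$,
\begin{equation}\label{mixing}
\lim_{H\to\infty}\E_{h,h'\in B_H}\int\|\E(T_{[\ell(h-h',\omega)]}f\cdot f'\,|\,\cY)\|_2\,d\nu(\omega)=0.
\end{equation}
\end{definition}

Changing the iterates by bounded amounts does not affect almost periodicity, since we may add finitely many translates of $E$ to the list. Together with \eqref{compose}, this shows that
\[
\cK(\cY')=\{\ell\in\cL:\cY'\text{ is }\ell\text{-compact}\}
\]
is a subgroup of $\cL$. If $\cY\subset\cY''\subset\cY'$, then $\cK(\cY'')\supset\cK(\cY')$, as we see by replacing the members of $E$ by their conditional expectations on $\cY''$.

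The next lemma adapts the Furstenberg--Zimmer construction of compact extensions to cocycles.

\begin{lemma}\label{lem:dich}
If $\cY'$ is not $\ell$-mixing, there is an $\ell$-compact factor $\cY''$ with $\cY\subsetneq\cY''\subset\cY'$.
\end{lemma}

\begin{proof}
We may assume that $\cY'=\cB$. The $\ell$-almost periodic functions form a $\Z^d$-invariant vector space. It contains $L^\infty(\cY)$ and is closed under conjugation and under $L^2$-limits in $L^\infty(\mu)$. It is also closed under products: choose a list $E$ for the first function, then a list for the second with error $\varepsilon/(1+\sum_{\psi\in E}\|\psi\|_\infty)$, and take all pairwise products. So this space is $L^\infty(\cY'')$ for a factor $\cY''$, which is $\ell$-compact by the conditional expectation argument above. It remains to find a nonzero almost periodic function orthogonal to $\cY$.

\smallskip
\textbf{Step 1: an invariant kernel.}
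On $\tilde\Omega=\Omega\times[0,1)^d$, with the product measure, put
\[
\tilde\theta_h(\omega,s)=(\theta_h\omega,\{s+\ell(h,\omega)\}),\qquad\tilde\ell(h,(\omega,s))=[s+\ell(h,\omega)].
\]
Then $\tilde\ell$ is a $\Z^d$-valued cocycle over $\tilde\theta$, and $\tilde\ell-[\ell]\in\{0,1\}^d$. Take $f,f'$ for which \eqref{mixing} fails. After replacing $f$ by a translate, \eqref{mixing} also fails with $\tilde\ell$ in place of $[\ell]$.

Let $\mathcal H=L^2(\mu\times_\cY\mu)$ and $U_g=T_g\times T_g$. We have
\[
\|\E(T_gf\cdot f'|\cY)\|_2^2=\langle U_g(f\otimes\bar f),\bar f'\otimes f'\rangle_{\mathcal H}.
\]
Consider the unitary representation $(S_h\Phi)(z)=U_{\tilde\ell(h,z)}\Phi(\tilde\theta_hz)$ of $\Z^L$ on $L^2(\tilde\Omega;\mathcal H)$. By the mean ergodic theorem, the constant function $f\otimes\bar f$ has a nonzero projection $\Phi$ onto the invariant vectors. Thus
\begin{equation}\label{invariant}
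\Phi(z)=U_{\tilde\ell(h,z)}\Phi(\tilde\theta_hz)\qquad(h\in\Z^L),
\end{equation}
and $\Phi(z)$ lies almost surely in the closed convex hull of the functions $U_g(f\otimes\bar f)$.

Pass to an ergodic component $\tilde\nu$ of $\tilde\theta$ on which these properties hold and $\Phi\ne0$. As $\nu$ is ergodic, we may take $\tilde\nu$ to project onto $\nu$. Choose $K\ne0$ in the essential range of $\Phi$. The kernel $K$ is bounded, and its integral in the first variable over almost every fibre of $\cY$ is zero.

\smallskip
\textbf{Step 2: the orbit of $K$ is tight.}
Let $\varepsilon>0$. The set where $\|\Phi-K\|<\varepsilon/2$ has positive measure, so almost every orbit visits it. By \eqref{invariant}, there are a finite set $F_1\subset\Z^d$ and a set $W$ with $\tilde\nu(W)>1-\varepsilon/2$ on which $\Phi$ is within $\varepsilon/2$ of $\{U_gK:g\in F_1\}$.

If $z$ and $\tilde\theta_hz$ both lie in $W$, then \eqref{invariant} gives $\|U_{\tilde\ell(h,z)}K-U_gK\|<\varepsilon$ for some $g\in F_1-F_1$. Also $\|U_{-v}K-U_{-g}K\|=\|U_vK-U_gK\|$. Hence there is a finite set $F\subset\Z^d$ such that, for all $h$ and both signs,
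\begin{equation}\label{tight}
\nu\Big\{\omega:\min_{g\in F}\|U_{[\pm\ell(h,\omega)]}K-U_gK\|\ge\varepsilon\Big\}<\varepsilon .
\end{equation}

\smallskip
\textbf{Step 3: an almost periodic function.}
Let $(\mu_x)$ be the disintegration of $\mu$ over $\cY$, and write $K*\phi(x)=\int K(x,x')\phi(x')\,d\mu_x(x')$. Choose $\phi$ with $|\phi|\le1$ and $f^*:=K*\phi\ne0$. Then $f^*$ is bounded, $\E(f^*|\cY)=0$, and $T_vf^*=(U_vK)*T_v\phi$.

Approximate each $U_gK$, $g\in F$, within $\varepsilon$ by a finite sum of tensors $\psi\otimes\psi'$ with $\psi$ bounded and $|\psi'|\le1$. Let $E$ list all the functions $\psi$ that occur. Since $(\psi\otimes\psi')*T_v\phi=\E(\psi'\,T_v\phi|\cY)\,\psi$, we get
\[
\dist(T_vf^*,E)\le\varepsilon+\min_{g\in F}\|U_vK-U_gK\|\qquad(v\in\Z^d).
\]
By \eqref{tight}, $f^*$ is $\ell$-almost periodic.
\end{proof}

\begin{proposition}\label{prop:prim}
If $\cY\ne\cB$, there are a factor $\cY'\supsetneq\cY$, a subgroup $\cK\le\cL$ and a splitting $\Lambda=\Lambda_c\oplus\Lambda_w$ with the following properties.
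\begin{itemize}
\item[(a)] $\cY'$ is $\ell$-compact for $\ell\in\cK$ and $\ell$-mixing for $\ell\in\cL\setminus\cK$.
\item[(b)] If $(A,0)\in\cK$, then $A(\Z^L)\subset\Lambda_c$.
\item[(c)] For all $f\in L^\infty(\cY')$ and $C,\varepsilon>0$, there is a finite list $E$ in $L^\infty(\cY')$ such that $\dist(T_gf,E)<\varepsilon$ for every $g\in\Z^d$ within distance $C$ of $\Lambda_c$.
\end{itemize}
\end{proposition}

\begin{proof}
The subgroups of $\cL$ satisfy the ascending chain condition, so we can choose $\cY'\supsetneq\cY$ with $\cK:=\cK(\cY')$ maximal. Then (a) follows from Lemma~\ref{lem:dich}.

Let $\Lambda_c$ be the group of $v\in\Lambda$ for which the linear map $n\mapsto n_1v$ lies in $\cK$. Explicitly, $v\in\Lambda_c$ means that for all $f$ and $\varepsilon$ there is $E$ with $\dist(T_{[tv]}f,E)<\varepsilon$ for all $t\in\Z$. If $rv\in\Lambda_c$ for an integer $r\ge1$, then $v\in\Lambda_c$, because each $tv$ is within a bounded distance of a multiple of $rv$. So $\Lambda/\Lambda_c$ is torsion free, and $\Lambda_c$ has a complement $\Lambda_w$.

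Restricting $h$ to the coordinate axes gives (b). Applying \eqref{compose} along a basis of $\Lambda_c$ gives (c).
\end{proof}

\section{PET induction}\label{s:pet}

Fix $\cY$ and the data of Proposition~\ref{prop:prim}. Let $\cP$ be the group of polynomials on $\Z^L$ with coefficients in $\Lambda_w$ and zero constant term, and put $\cA=\cP\oplus\Z^k$. An element $q=(p,m)\in\cA$ defines the sequence
\[
q(n)=p(n)+\sum_jm_jc_j(n).
\]
We set $\deg0=0$ and $\deg q=\max(1,\deg p)$ for $q\ne0$. Elements of degree at most $1$ are regarded as elements of $\cL$. By Proposition~\ref{prop:prim}(b),
\begin{equation}\label{PK}
\cP\cap\cK=\{0\}.
\end{equation}
Put $\tau_hq=(p(\cdot+h)-p(h),m)$. For each fixed $h$, the sequence $q(n+h)-(\tau_hq)(n)$ is tight. If $\deg q=1$, then $\tau_hq=q$, and by \eqref{law} the law of $q(n+h)-q(n+h')$ under $\M$ is that of $q(h-h',\cdot)$ under $\nu$.

Call a finite subset of $\cA$ \emph{separated} if no two distinct elements of it differ by an element of $\cK$.

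\begin{proposition}\label{prop:pet}
Let $\cQ\subset\cA\setminus\{0\}$ be such that $\cQ\cup\{0\}$ is separated. Let $f_q\in L^\infty(\cY')$ for $q\in\cQ$, with $\E(f_q|\cY)=0$ for at least one $q$. Let $w(n)$ be a uniformly bounded measurable sequence in $L^\infty(\cY)$. Then
\[
u(n)=w(n)\prod_{q\in\cQ}T_{[q(n)]}f_q\qquad\text{satisfies}\qquad\|u\|_\M=0 .
\]
\end{proposition}

\begin{proof}
Call nonzero elements $q,q'$ equivalent if $\deg(q-q')<\deg q=\deg q'$. The \emph{weight} of $\cQ$ lists the number of equivalence classes that it meets in each degree. We induct on the weight, ordered lexicographically from the highest degree.

Split each $f_q$ into its conditional expectation on $\cY$ and the remainder, and absorb the $\cY$-measurable factors into $w$. Passing to a subfamily does not increase the weight. We may therefore assume that $\E(f_q|\cY)=0$ for \emph{every} $q\in\cQ$, and that $|w|,|f_q|\le1$. We estimate the terms in
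\begin{equation}\label{vdc}
\|u\|_\M^2=\lim_{H\to\infty}\E_{h,h'\in B_H}\M\langle u(n+h),u(n+h')\rangle .
\end{equation}

\smallskip
\textbf{Generic shifts.}
We claim that for $(h,h')$ outside a set of density zero, the only relations modulo $\cK$ among the elements $\tau_hq$ and $\tau_{h'}q$, $q\in\cQ$, are the identities $\tau_hq=\tau_{h'}q$ for $\deg q=1$.

For $q\ne q'$ we have $\tau_hq-\tau_{h'}q'=q-q'+D(h,h')$, where $D$ is a $\cP$-valued polynomial with $D(0,0)=0$. By \eqref{PK}, at most one value of $D$ puts this element in $\cK$. That value is not $0$, because $\cQ$ is separated. So it is attained only on a proper algebraic subset, which has density zero. The same argument applies when both shifts are $h$, or both are $h'$. Finally, if $\deg q\ge2$, then $\tau_hq-\tau_{h'}q$ is a nonzero $\cP$-valued polynomial in $(h,h')$, and \eqref{PK} applies again. This proves the claim.

\smallskip
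\textbf{The van der Corput operation.}
Fix a generic pair $(h,h')$ and an element $q^*\in\cQ$ of least degree. Put $r^*=\tau_{h'}q^*$ and
\[
\cR=\{\tau_hq-r^*,\ \tau_{h'}q-r^*:\ q\in\cQ\}.
\]
This set is separated and contains $0$. The weight of $\cR\setminus\{0\}$ is smaller than that of $\cQ$. Indeed, each $\tau_hq$ is equivalent to $q$, and subtracting $r^*$ keeps the number of classes in degrees above $\deg q^*$ and lowers the number in degree $\deg q^*$ by one.

Define tight $\Z^d$-valued sequences $v_q,v_q'$ by
\begin{align*}
[q(n+h)]-[r^*(n)]&=[(\tau_hq-r^*)(n)]+v_q(n),\\
[q(n+h')]-[r^*(n)]&=[(\tau_{h'}q-r^*)(n)]+v'_q(n).
\end{align*}
Composing with $T_{-[r^*(n)]}$, we obtain
\[
\langle u(n+h),u(n+h')\rangle=\int w'(n)\prod_{r\in\cR}T_{[r(n)]}F_{r,n}\,d\mu ,
\]
where $w'(n)$ is $\cY$-measurable and bounded by $1$. Each $q\in\cQ$ of degree at least $2$ contributes two of the functions $F_{r,n}$, namely $T_{v_q(n)}f_q$ and $T_{v_q'(n)}\bar f_q$. Each $q$ of degree $1$ contributes one, namely their product.

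On a set where all the $v_q,v_q'$ are constant, the functions $F_{r,n}$ do not depend on $n$. Absorb the indicator of such a set into $w'$. The induction hypothesis and \eqref{locbounds} allow us to replace each $F_{r,n}$ with $r\ne0$ by its conditional expectation on $\cY$, without changing the mean. We may then do the same for $F_{0,n}$. By tightness, finitely many such sets cover all but a set of arbitrarily small mean. Therefore
\begin{equation}\label{petbound}
|\M\langle u(n+h),u(n+h')\rangle|\le\M\|\E(F_{r,n}|\cY)\|_2\qquad\text{for every }r\in\cR .
\end{equation}

\smallskip
\textbf{Conclusion.}
If some $q\in\cQ$ has degree at least $2$, the right side of \eqref{petbound} vanishes for the corresponding $r$. Otherwise take any $q\in\cQ$, so that $q\in\cL\setminus\cK$. Here
\[
v_q(n)-v'_q(n)-[q(n+h)-q(n+h')]\in\{0,1\}^d ,
\]
and so the right side of \eqref{petbound}, for $r=q-r^*$, is at most
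\[
\sum_{g\in\{0,1\}^d}\int\|\E(T_{[q(h-h',\omega)]}T_gf_q\cdot\bar f_q\,|\,\cY)\|_2\,d\nu(\omega).
\]
Its average over $h,h'\in B_H$ tends to $0$, because $\cY'$ is $q$-mixing. In both cases \eqref{vdc} is zero.
\end{proof}

\section{Lifting joint ergodicity}\label{s:lift}

\subsection{Joinings over compact extensions}
The following lemma does not involve the iterates. Its joinings are invariant under the diagonal $\Z^d$-action.

\begin{lemma}\label{lem:lift}
Let the system be ergodic, and let $\cZ_1\subset\cY\subset\cY'$ be factors. Suppose that there is a positive normalized linear functional $\mathbb A$ on $\ell^\infty(\Z^d)$ such that:
\begin{itemize}
\item[(1)] $\mathbb A_g|\langle T_gf,f'\rangle|=0$ for all bounded $f,f'$ with $f\perp\cZ_1$;
\item[(2)] for all $f\in L^\infty(\cY')$ and $\varepsilon>0$, there is a finite list $E$ of bounded functions with $\mathbb A_g\dist(T_gf,E)<\varepsilon$.
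\end{itemize}
Then every $m$-fold self-joining $\lambda$ that agrees with $\mu^{\otimes m}$ on $\cY^{\otimes m}$ also agrees with it on $\cY'^{\otimes m}$.
\end{lemma}

\begin{proof}
We enlarge one coordinate at a time. Suppose that $\lambda$ is the product measure on
\[
\mathcal W=\cY'^{\otimes(r-1)}\otimes\cY^{\otimes(m-r+1)} .
\]
Let $F=\prod_{j\ne r}F_j(x_j)$ be a $\mathcal W$-measurable product of functions bounded by $1$. Let $f\in L^\infty(\cY')$ satisfy $\E(f|\cY)=0$. It is enough to show that
\begin{equation}\label{liftgoal}
\int F\cdot f(x_r)\,d\lambda=0 .
\end{equation}
By multilinearity, we may assume either that all the $F_j$ are $\cZ_1$-measurable, or that some $F_{j}$ is orthogonal to $\cZ_1$.

In the first case, the left side of \eqref{liftgoal} is at most $\|f\|_2\prod_j\|F_j\|_2$ in modulus, since the coordinates $j\ne r$ are independent on $\mathcal W$. So we may assume that the $F_j$ are eigenfunctions. Then $\E_\lambda(F|x_r)$ is an eigenfunction or zero. It is therefore $\cY$-measurable, and \eqref{liftgoal} follows.

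In the second case, fix $\varepsilon>0$ and take $E$ from (2). By invariance, the integral in \eqref{liftgoal} equals $\int T_gF\cdot T_gf(x_r)\,d\lambda$ for every $g$. This is within $\dist(T_gf,E)+\varepsilon$ of a sum
\[
\sum_{\psi\in E}\int T_gF\cdot u_{g,\psi}(x_r)\,\psi(x_r)\,d\lambda,\qquad u_{g,\psi}\in L^\infty(\cY),\quad|u_{g,\psi}|\le1 .
\]
The function $T_gF\cdot u_{g,\psi}(x_r)$ is $\mathcal W$-measurable, so we may replace $\psi(x_r)$ by $\E_\lambda(\psi(x_r)|\mathcal W)$. Approximate this conditional expectation, within $\varepsilon/|E|$ in $L^2(\lambda)$, by a finite sum of bounded $\mathcal W$-measurable products $\prod_i\alpha_i(x_i)$. These products do not depend on $g$.

Since $\lambda$ is the product measure on $\mathcal W$, each resulting integral is at most a constant times $|\int T_gF_j\cdot\alpha_j\,d\mu|$, where $F_j\perp\cZ_1$. Apply $\mathbb A$ and use (1). The left side of \eqref{liftgoal} is then at most $3\varepsilon$ in modulus, and $\varepsilon$ was arbitrary.
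\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
Define a $2k$-fold self-joining $\lambda$ by
\[
\int\bigotimes_{j=1}^kf_j\otimes\bigotimes_{j=1}^kf'_j\,d\lambda=\lim_{H\to\infty}\E_{h,h'\in B_H}\M\int\prod_{j=1}^kT_{a_j(n+h)}f_j\cdot T_{a_j(n+h')}f'_j\,d\mu .
\]
The limit exists by polarizing \eqref{loc}. It defines a joining because the action is commutative and the set of joinings is compact and convex.

Call a factor $\cY$ \emph{good} if \eqref{goal} holds for all $f_j\in L^\infty(\cY)$. Equivalently, $\lambda$ is the product measure on $\cY^{\otimes2k}$. By (L2) and the Cauchy--Schwarz inequality, $\lambda$ and $\mu^{\otimes2k}$ agree on tensor products of eigenfunctions, so $\cZ_1$ is good. A chain of good factors generates a good factor. Hence there is a maximal good factor $\cY\supset\cZ_1$.

Suppose that $\cY\ne\cB$, and take $\cY',\cK,\Lambda_c,\Lambda_w$ from Proposition~\ref{prop:prim}. We show that $\cY'$ is good, which contradicts maximality. Let $p_j^w\in\cP$ be the $\Lambda_w$-component of $p_j-p_j(0)$. Put $q_0=0$ and $q_j=(p_j^w,e_j)\in\cA$, where $e_j$ is the $j$th unit vector of $\Z^k$. Then
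\begin{equation}\label{split}
a_j(n)=[q_j(n)]+g_j(n),
\end{equation}
where $g_j(n)=[p_j(n)]-[p^w_j(n)]$ stays within a bounded distance of $\Lambda_c$.

\smallskip
\textbf{Case 1: $\{q_0,\dots,q_k\}$ is separated.}
Let $f_1,\dots,f_k\in L^\infty(\cY')$, with $\E(f_i|\cY)=0$ for some $i$. By Proposition~\ref{prop:prim}(c), we can approximate $T_{g_j(n)}f_j$ in $L^2(\mu)$, uniformly in $n$, by a sum $\sum_{\psi\in E_j}u_{n,\psi}\psi$ with $\cY$-measurable coefficients bounded by $1$. For $j=i$ we may replace each $\psi$ by $\psi-\E(\psi|\cY)$.

Choose $E_1,\dots,E_k$ in turn, making each error small in terms of the sup norms of the earlier lists. By \eqref{split}, the sequence $\prod_jT_{a_j(n)}f_j$ is then uniformly as close as we wish in $L^2(\mu)$ to a finite sum of sequences covered by Proposition~\ref{prop:pet}. So its seminorm is zero. Consequently, for general $f_j\in L^\infty(\cY')$, we may replace each $f_j$ in \eqref{goal} by $\E(f_j|\cY)$. As $\cY$ is good, so is $\cY'$.

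\smallskip
\textbf{Case 2: $\ell=q_i-q_j\in\cK$ for some $0\le i<j\le k$.}
Put $b=a_i-a_j$. Along a fixed nonprincipal ultrafilter in $H$, define
\[
\mathbb A\varphi=\lim_H\E_{h,h'\in B_H}\M\,\varphi\big(b(n+h)-b(n+h')\big),\qquad\varphi\in\ell^\infty(\Z^d).
\]
By (L1) and Lemma~\ref{lem:wm}, $\mathbb A_g|\langle T_gf,f\rangle|=0$ for bounded $f\perp\cZ_1$. Polarization gives hypothesis (1) of Lemma~\ref{lem:lift}.

By \eqref{split}, the vector $b(n+h)-b(n+h')$ is the sum of $[\ell(n+h)-\ell(n+h')]$ and a vector within a bounded distance of $\Lambda_c$. The first summand has the law of $[\ell(h-h',\cdot)]$. So $\ell$-compactness, Proposition~\ref{prop:prim}(c) and \eqref{compose} give hypothesis (2). By Lemma~\ref{lem:lift}, $\cY'$ is good.

\smallskip
Thus $\cY=\cB$, which is the assertion of the theorem.\qed

\section{Proof of main results}

We first record two observations. Convergence along every F\o lner sequence is the same as convergence along $n+B_H$ uniformly in $n$. So if $T_b$ is ergodic, then
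\begin{equation}\label{uniform}
\lim_{H\to\infty}\sup_{n\in\Z^L}\int\|\E_{h\in B_H}T_{b(n+h,\omega)}f\|_2^2\,d\nu=0\qquad\text{whenever }\int f\,d\mu=0 .
\end{equation}
Next, $(ii)$ implies that every $T_{a_j}$ is ergodic. It also implies joint ergodicity on eigenfunctions, since $\prod_jT_{a_j}\chi_j$ and $\bigotimes_jT_{a_j}\chi_j$ are the same scalar multiple of functions of constant modulus.

For a F\o lner sequence $(I_N)$, a \emph{mean along $(I_N)$} is a nonprincipal ultrafilter limit of the functionals $\E_{n\in I_N}\int(\cdot)\,d\nu$. For such a mean, the F\o lner property and Jensen's inequality give, along the same ultrafilter,
\begin{equation}\label{global}
\lim_N\int\|\E_{n\in I_N}u(n)\|_2^2\,d\nu\le\|u\|_\M^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $(i)$ and $(ii)$. Every mean along a F\o lner sequence is admissible, with $\gamma_j=c_j$. It satisfies (L1) and (L2), by \eqref{uniform} and its analogue for the product system. Theorem~\ref{thm:local} and \eqref{global} now give joint ergodicity.

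Conversely, assume joint ergodicity. To prove $(i)$, let $b=a_i-a_j$ and $\int f\,d\mu=0$. On $L^2(\nu\times\mu)$, consider the operators
\[
V_gF(\omega,x)=F(\omega,T_gx),\qquad S_nF(\omega,x)=F(\theta_n\omega,T_{(c_i-c_j)(n,\omega)}x).
\]
They form commuting unitary representations of $\Z^d$ and $\Z^L$, and
\[
T_{b(n,\omega)}f=V_{[p_i(n)]-[p_j(n)]}S_n(1\otimes f).
\]
By the spectral theorem and Lemma~\ref{lem:weyl}, the averages of this sequence converge in norm along every F\o lner sequence. Joint ergodicity, integrated over $X$, shows that $\E_{n\in I_N}\int T_{b(n,\omega)}f\cdot f'\,d\mu\to0$ in $L^2(\nu)$ for every bounded $f'$. So the limit is orthogonal to all functions $\phi\otimes f'$, and it is zero.

It suffices to check $(ii)$ on tensors $\bigotimes_jf_j$ in which each $f_j$ is an eigenfunction or is bounded and orthogonal to $\cZ_1$. If all the $f_j$ are eigenfunctions, this is the joint ergodicity assumption. Suppose that some $f_i\perp\cZ_1$, and let $\M$ be a mean along a F\o lner sequence. The sequence $a_i$ is locally ergodic by \eqref{uniform}. By Lemma~\ref{lem:wm},
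\[
\Big\|\bigotimes_jT_{a_j(n)}f_j\Big\|_\M^2\le C\limsup_{H\to\infty}\E_{h,h'\in B_H}\M|\langle T_{a_i(n+h)}f_i,T_{a_i(n+h')}f_i\rangle|=0 ,
\]
where $C$ depends only on the functions. We conclude by \eqref{global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Here $\Omega_0$ is a point, and means are the invariant probability measures on the Stone--\v Cech compactification $\beta\Z^L$. Every mean satisfies (L1) and (L2), by \eqref{uniform}.

Let $u$ be the sequence in \eqref{goal}. By \eqref{loc}, the map $\M\mapsto\|u\|_\M^2$ is affine and upper semicontinuous on the compact convex set of means. By Bauer's maximum principle, it attains its maximum at an extreme point, that is, at an ergodic measure.

Every such measure is admissible. Indeed, the increments of the $c_j$ take finitely many values, so they define a factor map from $\beta\Z^L$ to a subshift, on which they become continuous cocycles. By Theorem~\ref{thm:local}, the maximum is $0$. Now apply \eqref{global}.
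\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:as}]
By Birkhoff's theorem, for almost every $\omega$, every ultrafilter limit of the averages $\E_{1\le n\le N}$ is an admissible mean for the sequences $c_j(\cdot,\omega)$. We check that almost surely all these means satisfy (L1) and (L2).

Put $\mathbf a=(a_1,\dots,a_k)$. There are countably many conditions to verify: one for each pair $i<j$ and each $f$ in a countable dense set, and one for each tuple of eigenvalues. By the spectral theorem, each of them says that $\inf_H\M\Psi_H=0$, where
\[
\Psi_H(n,\omega)=\int|\E_{h\in B_H}e(\xi\cdot\mathbf a(n+h,\omega))|^2\,d\sigma(\xi)
\]
for some finite measure $\sigma$ on $\T^{dk}$.

For fixed $\xi$ and $H$, the integrand is a finite sum of terms $\psi(n)G(\theta_n\omega)$, with $G$ bounded and $\psi$ of the form treated in Lemma~\ref{lem:weyl}. Lesigne's theorem \cite{Les} states that for $G\in L^1(\nu)$ and almost every $\omega$, the Ces\`aro averages of $e(P(n))G(\theta_n\omega)$ converge for every real polynomial $P$. By Fubini's theorem and dominated convergence, $\E_{n\le N}\Psi_H(n,\omega)$ converges almost everywhere to some $D_H(\omega)$.

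By \eqref{uniform}, $\int D_H\,d\nu\to0$, and so $\inf_HD_H=0$ almost everywhere. Theorem~\ref{thm:local} and \eqref{global} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:split}]
The product system $X\times X$ is weakly mixing, so (L2) is vacuous for it. By Lemma~\ref{lem:wm}, it satisfies (L1) for every mean. The proof of Theorem~\ref{thm:det} then shows that the iterates are jointly ergodic on $X\times X$, and hence on $X$.

Let $\alpha(n)$ be the multicorrelation sequence and put $I=\prod_j\int f_j\,d\mu$. Using the functions $f_j$ and $f_j\otimes\bar f_j$, we see that the averages of $\alpha$ and $|\alpha|^2$ tend to $I$ and $|I|^2$ along every F\o lner sequence. So $\alpha-I$ is a nullsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Let $\alpha$ be irrational, $T(x,y)=(x+\alpha,y+2x+\alpha)$, $f_1=e(-2y)$ and $f_2=e(y)$. Then $T^mf_1\cdot T^{2m}f_2=e(-y)\,e(\beta m^2)$ with $\beta=2\alpha$. We construct $c$ so that $\E_{n\le N}e(\beta c(n,\omega)^2)$ diverges.

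Fix a large $j_0$. All indices below are at least $j_0$, and $\|\cdot\|$ is the distance to $\Z$. By Weyl's theorem, choose positive integers $m_j$ successively with
\[
\|2\beta m_j\|\le\frac{2^{-j}}{1+\sum_{i<j}m_i},\qquad\Big\|\beta m_j^2-\frac1j\Big\|\le2^{-j}.
\]
Put $Q_{j_0-1}=1$, and choose powers of two $Q_j\ge2^{j+1}(Q_{j-1}+2^{j+1}m_j)$.

Define $\phi_j\colon\Z/Q_j\Z\to\{0,\dots,m_j\}$ as follows. It equals $0$ on the first half of $\{0,\dots,Q_j-1\}$ and $m_j$ on the second half, except on a transition interval of length $2^{j+1}m_j$ at the start of each half. On these intervals it moves monotonically by unit steps, with $\phi_j(t+1)\ne\phi_j(t)$ only for $t\equiv2^j\pmod{2^{j+1}}$. Let $R_j$ consist of the two transition intervals and the $Q_{j-1}$ residues preceding each of them. Then $R_j$ has density at most $2^{-j}$.

On the dyadic integers, with $\theta\omega=\omega+1$, put
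\[
c(n,\omega)=\sum_j\big(\phi_j(\omega+n)-\phi_j(\omega)\big).
\]
At each step at most one summand changes. So $c$ is a well defined cocycle with $|c(1,\omega)|\le1$.

Fix $J$, and choose $\omega$ at random and $n$ uniformly from $\{1,\dots,Q_J\}$. Outside an event of probability $O(2^{-j_0})$, neither $\omega$ nor $\omega+n$ lies in any $R_j$. In that case
\[
c(n,\omega)=\sum_{j\le J}\epsilon_jm_j,
\]
where $\epsilon_j\in\{0,\pm1\}$ is the difference of the leading binary digits of $\omega+n$ and $\omega$ modulo $Q_j$. By the choice of the $m_j$,
\[
\beta c(n,\omega)^2\equiv\sum_{j\le J}\frac{\epsilon_j^2}{j}+O(2^{-j_0})\pmod1 .
\]

The residues of $\omega$ and $\omega+n$ modulo $Q_J$ are independent and uniform, so the $\epsilon_j^2$ are independent fair bits. The last sum therefore has mean $t_J=\sum_{j\le J}1/(2j)$ and variance at most $1/j_0$. If $j_0$ is large, then for every $J$,
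\[
\int\big|\E_{n\le Q_J}e(\beta c(n,\omega)^2)-e(t_J)\big|\,d\nu\le\frac14 .
\]
The sequence $e(t_J)$ accumulates at both $1$ and $-1$, so the averages do not converge in $L^1(\nu)$. As they are bounded, they diverge on a set of positive measure.
\end{proof}

\section{Potential future directions}

\subsection{Perturbations of higher order}
Lemma~\ref{lem:lift} holds for arbitrary sequences. The restriction on the perturbation enters through Lemma~\ref{lem:dich} and Proposition~\ref{prop:pet}. If only the second differences are bounded, the first differences can be nearly constant on long intervals without being tight, and our induction does not apply. This happens for $[|n|^{3/2}]$.

\begin{problem}
Do $(i)$ and $(ii)$ imply joint ergodicity for all sequences whose differences of some fixed order are bounded?
\end{problem}

\subsection{Decomposition of multicorrelation sequences}
Outside the weakly mixing case, our argument says nothing about the limit when $(ii)$ fails. The following would extend the decomposition theorem of \cite{DFKS} to the iterates considered here.

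\begin{problem}
Let the $a_j$ be as in Theorem~\ref{thm:det}, with $a_0=0$ and $T_{a_i-a_j}$ ergodic for all $0\le i<j\le k$. Is there a Host--Kra factor such that projecting the functions onto it changes $\int\prod_jT_{a_j(n)}f_j\,d\mu$ only by a nullsequence?
\end{problem}

\end{document}
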